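\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,booktabs}
\usepackage[text={6.5in,8.5in},centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\urk}{\operatorname{urk}}
\newcommand{\HSP}{\operatorname{HSP}}
\newcommand{\Nb}{\overline{\mathbb N}_{>0}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Inductive and deductive ranks at arbitrary elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two halves of Mal'tsev's criterion for a congruence class define two generation processes, induction and deduction. Caviglia, Goswami, Janelidze, Mesiti and Shaumbwa found all pairs of ranks of these processes at a named constant, and asked which pairs occur when the base point may be any element. We show that every pair $(i,d)$ with $3\le i\le\infty$ and $1\le d\le\infty$ occurs, as do $(1,1)$, $(1,2)$, $(2,1)$, $(2,2)$, $(2,3)$ and $(2,\infty)$. The other positive pairs remain undecided in general. For congruence modular varieties and for idempotent Taylor varieties, we prove that universal inductive rank one forces universal deductive rank one, although no such implication holds at a named constant. We also show that every rank pair at a named constant, including those with an infinite coordinate, is realized by a finitely generated variety.
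\end{abstract}

\maketitle

\section{Introduction}

By a criterion of Mal'tsev \cite{Mal54}, a subset $I$ of an algebra $A$ which contains an element $c$ is a congruence class exactly when
\[
q(\vec a)\in I\quad\Longleftrightarrow\quad q(c,\ldots,c)\in I
\]
for all polynomials $q$ and all tuples $\vec a$ from $I$. Caviglia, Goswami, Janelidze, Mesiti and Shaumbwa \cite{CGJMS} observed that the two implications generalise the two properties which characterise a semiring kernel, namely being an ideal and being subtractive. They associated an operator with each implication:
\begin{align*}
\I_c(I)&=\{q(\vec a)\mid \vec a\in I^m,\ q(c,\ldots,c)\in I\},\\
\D_c(I)&=\{q(c,\ldots,c)\mid \vec a\in I^m,\ q(\vec a)\in I\}.
\end{align*}
Here $q$ runs over the polynomials of $A$, and $m$ is its arity. The operators are called \emph{induction} and \emph{deduction} at $c$.

Suppose that $c$ is a named constant of a variety $V$. The \emph{rank} of an operator $F$ is the least $r\ge0$ such that $F^r(I)=F^{r+1}(I)$ for all non-empty subsets $I$ of all members of $V$, or $\infty$ if there is no such $r$. The inductive and deductive ranks form a pair $\rk(V)$. The main theorem of \cite{CGJMS} says that the possible pairs are
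\begin{equation}\label{EqGeneral}
\{(0,0),(0,1)\}\ \cup\ \bigl(\Nb\bigr)^2,
\qquad \Nb=\{1,2,\ldots,\infty\},
\end{equation}
and that the positive \emph{finite} pairs are realized by finitely generated varieties.

The proof relies on the special position of the constant, which in the families with unequal ranks is the top of a semilattice, the bottom of a lattice or the identity of a monoid. What happens if the bound must hold at every element $c$? This gives the \emph{universal rank pair} $\urk(V)$, whose spectrum is posed as a problem in \cite[Subsection 4.7]{CGJMS}. Equivalently, one asks for \eqref{EqGeneral} with a constant which is subject to no identities. The universal pairs computed in that paper, the most extensive family being that of finite abelian group actions, have coordinates differing by at most one. We know of no other work on the problem.

Our \emph{universal rank theorem} (Theorem~\ref{ThmUniversal}) shows that the universal spectrum contains
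\begin{equation}\label{EqUniversal}
\{(i,d)\in(\Nb)^2\mid i\ge3\}\ \cup\
\{(1,1),(1,2),(2,1),(2,2),(2,3),(2,\infty)\}.
\end{equation}
Thus neither universal rank bounds the other, and from inductive rank three onwards there is no restriction at all on a positive pair. The witnesses are finitely generated, except for the pairs $(\infty,d)$ with $d$ finite.

Three constructions account for most of \eqref{EqUniversal}. Actions of a chain of idempotents have any prescribed inductive rank, while their deduction stops after one step. In a sequence of pointed sets and maps whose threefold composites vanish, deduction can advance by one set at each step, while induction always stops after three. Kleene algebras have infinite deductive rank and universal inductive rank two. We combine these using the product theorem of \cite{CGJMS}.

The three-element Kleene algebra and a four-element semilattice with one extra operation also remove the word ``finite'' from the second half of the main theorem of \cite{CGJMS}: \emph{every} pair in \eqref{EqGeneral} is realized by a finitely generated variety (Theorem~\ref{ThmFinite}).

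We do not determine the universal spectrum completely. The pairs left undecided are
\begin{equation}\label{EqOpen}
(1,d)\quad(3\le d\le\infty),\qquad\qquad (2,d)\quad(4\le d<\infty).
\end{equation}
Section~\ref{SecOne} shows that the first family meets a real obstruction. At a named constant, all pairs $(1,d)$ are realized in \cite{CGJMS} by expansions of distributive lattices. As universal pairs, those with $d\ge2$ are realized by no congruence modular variety and by no idempotent Taylor variety (Theorem~\ref{ThmOne}).

\section{Induction and deduction at a chosen element}

Algebras are non-empty. We call a variety \emph{finitely generated} if its signature is finite and it is generated by one finite algebra. Ranks do not increase on passing to a subvariety, and a rank at a named constant is at most the corresponding universal rank.

\subsection{Relations and paths}

A \emph{semicongruence} is a reflexive compatible binary relation. Given a base point $c$ and a non-empty set $I$, let $R=R_I$ be the semicongruence generated by $I\times\{c\}$. Apart from the diagonal $\Delta$, its elements are the pairs $(q(\vec a),q(c,\ldots,c))$ with $\vec a$ from $I$. We view $R$ as a directed graph, with an \emph{edge} $(x,y)$ leading from its \emph{source} $x$ to its \emph{target} $y$. Then
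\[
\I_c(I)=RI=\{x\mid xRy\text{ for some }y\in I\},\qquad
\D_c(I)=IR=\{y\mid xRy\text{ for some }x\in I\}.
\]
By \cite[Theorem 2.9]{CGJMS},
\begin{equation}\label{EqPaths}
R^nI\subseteq\I_c^n(I)\subseteq\bigcup_{k\ge0}R^kI\qquad(n\ge0).
\end{equation}
So induction stops after $n$ steps if every element with a path to $I$ has such a path of length at most $n$. This is the case when $R^n$ is transitive. Deduction has no such description, since the relation must be regenerated at each step.

Let $V[c]$ be obtained from $V$ by adding a constant and no identities. Naming an element does not change the polynomials, so $\urk(V)=\rk(V[c])$; see \cite[Theorem 4.10]{CGJMS}.

\subsection{Independent products}

The \emph{independent product} $V\boxtimes W$ consists of the algebras isomorphic to products $A\times B$, with $A\in V$ and $B\in W$, equipped as follows. An operation of $V$ acts on the first coordinates, and acts as the first projection on the second coordinates. Operations of $W$ are treated symmetrically, and constants are regarded as constant unary operations. There is one further operation, $((a,b),(a',b'))\mapsto(a,b')$. If both factors have a distinguished constant, the pair of these constants is distinguished in the product.

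The class $V\boxtimes W$ is a variety, and it is finitely generated when $V$ and $W$ are \cite{GLP69}, \cite[Subsection 3.3]{CGJMS}. Taking $A$ or $B$ trivial shows that each of its ranks, ordinary or universal, is at least the corresponding rank of either factor. We use two results from \cite{CGJMS}.

\begin{theorem}[{\cite[Theorems 3.4 and 3.5]{CGJMS}}]\label{ThmQuoted}
Let $m$ be a positive integer.
\begin{enumerate}
\item There is a finitely generated congruence $(m+1)$-permutable variety $\mathcal P_m$ with a distinguished constant such that $\rk(\mathcal P_m)=(m,m)$.
\item Let $V,W$ have distinguished constants, with $W$ congruence $(m+1)$-permutable, and let $F$ be induction or deduction. For $A\in V$, $B\in W$ and $\varnothing\ne S\subseteq A\times B$, there is a set $N\subseteq B$ such that $F^k(S)=F^k(\pi_AS)\times N$ for all $k\ge m$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{CorProduct}
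If $\urk(V)=(i,d)$, then $\urk(V\boxtimes\mathcal P_m)=(\max\{i,m\},\max\{d,m\})$. The same holds with $\rk$ in place of $\urk$.
\end{corollary}

\begin{proof}
The factors give the lower bounds. The upper bounds follow from part (2), which in the universal case we apply to $V[c]$ and $\mathcal P_m[c]$.
\end{proof}

\section{The universal rank theorem}

\begin{theorem}[Universal rank theorem]\label{ThmUniversal}
Every pair $(i,d)$ in \eqref{EqUniversal} is the universal rank pair of a variety. Unless $i=\infty$ and $d<\infty$, the variety can be chosen finitely generated. The universal pairs with a zero coordinate are exactly $(0,0)$ and $(0,1)$.
\end{theorem}

We construct the factors first and assemble them in Subsection~\ref{SubsecCompletion}.

\subsection{Chains of idempotents}

For $n\in\Nb$, let $\mathcal T_n$ be the variety with a unary operation $e_k$ for each integer $k$ with $1\le k\le n$, defined by
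\[
e_k(e_l(x))=e_{\max\{k,l\}}(x).
\]
Write $e_0$ for the identity map. For finite $n$, this variety is generated by its free algebra on two generators, which is finite.

\begin{theorem}\label{ThmChain}
For every $n\in\Nb$, we have $\urk(\mathcal T_n)=(n,1)$.
\end{theorem}

\begin{proof}
At a base point $c$,
\[
R_I=\Delta\cup\bigcup_{k\ge0}\bigl(e_k(I)\times\{e_kc\}\bigr).
\]
As $e_k$ is idempotent, $\D_c(I)$ is obtained by adding $e_kc$ to $I$ whenever $e_k$ fixes an element of $I$. Suppose that $e_k$ fixes $x\in I$, and that $e_l$ fixes the added element $e_kc$. If $l\le k$, then $e_l$ fixes $x$. If $l>k$, then $e_lc=e_le_kc=e_kc$. In both cases $e_lc\in\D_c(I)$, so deduction is idempotent. It is not the identity operator, since it always adds $c$.

Let $n$ be finite. In a shortest path from an element to $I$, no edge has its source in $I$. The targets of its edges are therefore distinct members of $\{e_1c,\ldots,e_nc\}$. By \eqref{EqPaths}, the inductive rank is at most $n$.

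For the lower bound, allow $n=\infty$ again. Take distinct elements $a_k$ for $1\le k\le n$ and $c_k$ for $1\le k\le n+1$, with $k$ an integer, and put
\[
e_lc_k=c_{\max\{k,l\}},\qquad
e_la_k=\begin{cases}a_k,&l<k,\\ c_{\max\{k+1,l\}},&l\ge k.\end{cases}
\]
This algebra satisfies the defining identities. Use the base point $c_1$, and let $J_m$ consist of all the $a_k$ together with $c_1,\ldots,c_m$. We have $e_lc_1\in J_m$ exactly when $l\le m$. Hence, for $m\le n$,
\[
\I_{c_1}(J_m)=\bigcup_{l\le m}e_l(J_m)=J_{m+1},
\]
the new element being $e_ma_m$. Induction from $J_1$ thus makes $n$ strict steps.
\end{proof}

One small pair needs its own unary example.

\begin{example}\label{ExOneTwo}
Let $Z=\{a,b,o\}$, with $f(a)=b$ and $f(b)=f(o)=o$. We claim that $\mathcal Z=\HSP(Z;f)$ has universal pair $(1,2)$. In any member, $f^2$ is constant, and so
\[
R_I=\Delta\cup(I\times\{c\})\cup(f(I)\times\{fc\}).
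\]
Induction fixes $I$ if $fc\notin I$. Otherwise it gives $I\cup f(I)$, which is closed under $f$ because it contains $f(fc)$. Deduction can add only $c$ and $fc$, and it adds $c$ at once. The ranks are therefore at most $1$ and $2$. Both are attained in $Z$, since $\I_a(\{b\})=\{b,o\}$, $\D_b(\{a\})=\{a,b\}$ and $\D_b^2(\{a\})=Z$.
\end{example}

\subsection{Prescribing deductive rank with inductive rank at most three}

Fix $n\ge4$. Consider sets $X_0,\ldots,X_n$, each with a marked point $o$, and maps $t\colon X_{k-1}\to X_k$ which preserve $o$ and whose threefold composites are constantly $o$. Put $X_k=\{o\}$ for $k<0$. We use the standard diagonal operation to regard this system as a one-sorted algebra; see \cite{Gar89}. Thus $X=X_0\times\cdots\times X_n$ is given the operations
\[
\delta(x^0,\ldots,x^n)=(x^0_0,\ldots,x^n_n),\qquad
T(x_0,\ldots,x_n)=(o,tx_0,\ldots,tx_{n-1}).
\]
The operation $T^3$ is constant with value $(o,\ldots,o)$. Because of $\delta$, every subalgebra and every congruence is the product of its $n+1$ projections. It follows that the algebras isomorphic to those of this form constitute a variety.

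We single out a finite member $N_n$. Its $k$th set consists of $o$ and distinct further elements $c_k$, $p_k$ (if $k\ge1$), $q_k$ (if $k\ge2$) and $b_k$ (if $k\le2$). The maps are
\[
c_k\mapsto p_{k+1}\mapsto q_{k+2}\mapsto o,\qquad
b_0\mapsto b_1\mapsto b_2\mapsto o.
\]
Let $\mathcal N_n=\HSP(N_n)$.

\begin{theorem}\label{ThmComplex}
For $n\ge4$, the variety $\mathcal N_n$ has universal inductive rank at most $3$ and universal deductive rank exactly $n$.
\end{theorem}

\begin{proof}
Let $X$ be any of the algebras above, with an arbitrary base point $c=(c_0,\ldots,c_n)$. Put $c_k=o$ for $k<0$, and write
\[
p_k=tc_{k-1},\qquad q_k=t^2c_{k-2}.
\]
For a non-empty set $J\subseteq X$, denote its projections by $J_k$, with $J_k=\{o\}$ for $k<0$. Then
\begin{equation}\label{EqSorts}
R_J=\prod_{k=0}^nE_k(J),\qquad
E_k(J)=\Delta\cup\bigcup_{r=0}^2\bigl(t^r(J_{k-r})\times\{t^rc_{k-r}\}\bigr).
\end{equation}
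Indeed, the product is reflexive, is preserved by $\delta$ and $T$, and contains $J\times\{c\}$. Conversely, each edge of $E_k(J)$ is the $k$th coordinate of a loop or of a pair $(T^rx,T^rc)$ with $x\in J$, and $\delta$ assembles these coordinates.

Every edge of $E_k(J)$ other than a loop has target $c_k$, $p_k$ or $q_k$. A path without repeated vertices therefore has length at most three. Thus $R_J^3$ is transitive, which gives the inductive bound.

Now fix a non-empty set $I$, and put $I^m=\D_c^m(I)$ and $E_k^m=E_k(I^m)$. By \eqref{EqSorts}, a tuple $y$ lies in $I^m$ if and only if there is $x\in I$ such that
\begin{equation}\label{EqStages}
(x_k,y_k)\in E_k^0E_k^1\cdots E_k^{m-1}\qquad(0\le k\le n).
\end{equation}
When this holds for a given $k$, we say that $y_k$ is \emph{reached from $x_k$ by stage $m$}. Call an edge of $\bigcup_mE_k^m$ \emph{late} if it is not in $E_k^0$ and its target is not $c_k$.

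\emph{The late edges.}
Suppose that a late edge first occurs in $E_k^m$. It has the form $(t^ry,t^rc_{k-r})$, where $r\in\{1,2\}$ and $y\in I^m_{k-r}\setminus I^{m-1}_{k-r}$. The element $y$ was added along an edge
\[
(u,y)=(t^sw,\,t^sc_{k-r-s}),\qquad u\in I^{m-1}_{k-r},\quad s\in\{0,1,2\}.
\]
If $s=0$, the late edge would be a loop. If $r+s\ge3$, then $t^ry=o=t^ru$, and the late edge would already belong to $E_k^{m-1}$. Hence $r=s=1$, and $k\ge2$ because $u\ne y$.

So the only possible late edge in $X_k$ is $(q_k,p_k)$. If it is late, it first occurs in $E_k^m$ for the least $m$ such that $p_{k-1}\in I_{k-1}^m$. Denote this $m$ by $\eta_k$, and put $\eta_k=0$ if there is no late edge in $X_k$. In particular $\eta_0=\eta_1=0$.

\emph{Shortest paths.}
Take a shortest path from $x\in I_k$ to some $y$ in the graph $\bigcup_mE_k^m$, and let $\ell\le3$ be its length. Since $(x,c_k)\in E_k^0$, only its first edge can have target $c_k$. The late edge can only be its last edge, because a vertex following $q_k,p_k$ would have to be $c_k$. All its other edges lie in $E_k^0$. Consequently $y$ is reached from $x$ by stage
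\begin{equation}\label{EqTime}
\begin{cases}
\ell,&\text{if the path has no late edge},\\
\max\{\ell,\eta_k+1\},&\text{otherwise}.
\end{cases}
\end{equation}

\emph{The upper bound.}
We prove by induction on $k$, for $0\le k<n$, that
\begin{equation}\label{EqEta}
\eta_{k+1}\le\max\{3,k\},\qquad\text{and}\qquad
\eta_{k+1}\le k\ \text{ if }c_k\notin t(X_{k-1}).
\end{equation}
We may assume that $m=\eta_{k+1}>0$. Then $k\ge1$, and $p_k$ first enters $I_k^m$ at stage $m$. Choose a shortest path to $p_k$ from an element of $I_k$, and let its length be $\ell$.

We first show that $m\le\max\{\ell,k\}$. Suppose that $m>\ell$. By \eqref{EqTime}, the path ends with the late edge, and $m\le\eta_k+1$. Moreover $q_k\in I_k^{\ell-1}\subseteq I_k^{m-1}$, so
\[
(o,p_{k+1})=(tq_k,tc_k)\in E_{k+1}^{m-1}.
\]
Since $(q_{k+1},p_{k+1})\notin E_{k+1}^{m-1}$, we get $t^2c_{k-1}=q_{k+1}\ne o$. Thus $c_{k-1}\notin t(X_{k-2})$. The induction hypothesis gives $\eta_k\le k-1$, whence $m\le k$.

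As $\ell\le3$, this proves the first inequality in \eqref{EqEta}. For the second, assume that $c_k\notin t(X_{k-1})$. Then $c_k\ne p_k$, and the only edge with source $c_k$ is the loop. The path therefore avoids $c_k$, and $\ell\le2$. If $k=1$, then even $\ell\le1$, because the edges with $r=2$ in \eqref{EqSorts} are loops. So $\ell\le k$ and $m\le k$, as required.

By \eqref{EqTime} and \eqref{EqEta}, anything that is ever reached from an element of $I_k$ is reached from it by stage $\max\{4,k\}\le n$. Now \eqref{EqStages} gives $I^{n+1}=I^n$.

\emph{Sharpness.}
In $N_n$, take the base point $(c_0,\ldots,c_n)$ and the set
\[
I=\{(b_0,b_1,q_2,\ldots,q_n)\}.
\]
The element $p_1$ enters at stage one, along the edge $(b_1,p_1)$. For $k\ge2$, we have $I_k^m\subseteq\{c_k,p_k,q_k\}$ for all $m$. Apart from the loop, the only edge of $E_k^0$ with target $p_k$ has source $b_2$ or $o$, so it is never used. Hence $p_k$ enters along the late edge, exactly one stage after $p_{k-1}$. Thus $p_n$ first enters at stage $n$.
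\end{proof}

\subsection{Kleene algebras}

Let $K$ be the bounded chain $0<a<1$ with the involution $\neg$ which interchanges $0$ and $1$ and fixes $a$. Put $\mathcal K=\HSP(K)$, with $0$ distinguished. The lower bound below adapts the mechanism of \cite[Theorem 3.10]{CGJMS}, in which each coordinate blocks the next one.

\begin{theorem}\label{ThmKleene}
We have $\rk(\mathcal K)=(1,\infty)$, and the universal inductive rank of $\mathcal K$ is at most $2$.
\end{theorem}

\begin{proof}
\emph{Induction.}
Every non-trivial variety of bounded distributive lattices with endomorphisms and dual endomorphisms has inductive rank one at $0$ \cite[Lemma 3.9 and Theorem 4.3]{CGJMS}. For an arbitrary base point $c$, we show that $R^2$ is transitive, where $R=R_I$. A path involves finitely many elements of $I$, so we may assume that $I$ is finite. Represent the underlying lattice as a lattice of sets, and put
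\[
c_1=c,\qquad c_2=\neg c,\qquad
h_1=c_1\vee\bigvee_{i\in I}i,\qquad h_2=c_2\vee\bigvee_{i\in I}\neg i.
\]
Both $(h_1,c_1)$ and $(h_2,c_2)$ belong to $R$. As a semicongruence of the lattice, $R$ is generated by the pairs $(i,c)$ and $(\neg i,\neg c)$ with $i\in I$, since the relation so generated is closed under $\neg$. For a point $\omega$ outside
\[
H=(h_1\setminus c_1)\cup(h_2\setminus c_2),
\]
the relation ``$\omega\in u$ implies $\omega\in v$'' is a compatible preorder of the lattice containing these generators. Therefore $xR^kz$ implies $x\setminus z\subseteq H$.

Suppose first that $xR^kz$ and $z\le x$. Put $y=z\vee(x\wedge(c_1\vee c_2))$. The polynomial $u\mapsto z\vee(x\wedge u)$ sends the edge $(h_1\vee h_2,c_1\vee c_2)$ to $(x,y)$. Each point of $y\setminus z$ lies in both $H$ and $c_1\cup c_2$. It therefore lies in the source, but not in the target, of the edge
\[
\bigl((h_1\wedge c_2)\vee(c_1\wedge h_2),\ c_1\wedge c_2\bigr).
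\]
The polynomial $u\mapsto z\vee(y\wedge u)$ sends this edge to $(y,z)$. Hence $xR^2z$.

Applying $\neg$ gives the same conclusion when $x\le z$. In general, $xR^kz$ implies that $(x,x\wedge z)$ and $(x\wedge z,z)$ belong to $R^k$, and so to $R^2$. Their join $(x,z)$ then belongs to $R^2$.

\emph{Deduction.}
Let $B\le K^{\mathbb N_0}$ consist of the sequences in which $0$ and $1$ are never adjacent. Let $s_k$ have entry $a$ in positions $k$ and $k+1$. Let $w_k$ have entry $1$ in position $k$, and $a$ in the adjacent positions. All other entries are $0$. Take $I=\{s_k\mid k\ge0\}$.

The polynomial
\[
q_k(y,y')=s_k\vee(w_k\wedge\neg y\wedge\neg y')
\]
has $q_k(0,0)=w_k$. Also $q_0(s_0,s_0)=s_0$, and $q_k(s_k,w_{k-1})=s_k$ for $k\ge1$. By induction, $w_k\in\D_0^{k+1}(I)$.

We claim that no member of $J=\D_0^k(I)$ has entry $1$ in a position $l\ge k$. This is clear for $k=0$; assume it for $k$. The relation $\Delta\cup\{(a,0),(a,1)\}$ is a semicongruence of $K$ which contains $\{0,a\}\times\{0\}$. Consequently, in a position $l\ge k$, an entry $0$ stays $0$ along every $R_J$-path. Suppose that $y\in\D_0^{k+1}(I)$ has entry $1$ in a position $l\ge k+1$. Its entries in positions $l-1,l,l+1$ are then non-zero. But $y$ is the end of an $R_J$-path starting at some $s_j$, which has only two non-zero entries. This contradiction proves the claim.

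Thus $w_k\in\D_0^{k+1}(I)\setminus\D_0^k(I)$ for every $k$.
\end{proof}

\subsection{An infinite inductive rank from four elements}

Let $L=\{0,1,2,3\}$, with the operation $\wedge=\min$, the distinguished constant $\top=3$, and the binary operation
\[
f(x,y)=\begin{cases}1,&x+y\ge5,\\0,&\text{otherwise}.\end{cases}
\]
Put $\mathcal L=\HSP(L)$. The second argument of $f$ plays the role of the index of the annihilating operations in \cite[Theorem 3.7]{CGJMS}.

\begin{theorem}\label{ThmFour}
We have $\rk(\mathcal L)=(\infty,1)$.
\end{theorem}

\begin{proof}
The operations are monotone and $\top$ is greatest. Hence $\D_\top(I)$ is the upward closure of $I$ \cite[Lemma 3.6]{CGJMS}, and the deductive rank is one.

Fix $n\ge2$. Let $B\subseteq L^n$ consist of the non-decreasing sequences which have no entry $3$ or have at most one entry $2$. This is a subalgebra. The only point to check is that if the meet of two non-decreasing sequences has two entries $2$, then so does the sequence which has a $2$ in the later position. Using exponents for repeated entries, put
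\[
a=(2^n),\qquad b_k=(0^k,1^{n-k}),\qquad u_k=(1^k,2,3^{n-k-1}),
\]
and let $J_k=\{a,b_0,\ldots,b_k,b_n\}$. We claim that
\begin{equation}\label{EqFour}
\I_\top(J_k)=J_{k+1}\qquad(0\le k\le n-2).
\end{equation}
Since $f(\top,u_k)=b_k$ and $f(a,u_k)=b_{k+1}$, the right side is contained in the left.

Conversely, let $y=q(\vec x)$, where $\vec x$ is a tuple from $J_k$ and $z=q(\top,\ldots,\top)\in J_k$. Then $y\le z$. An occurrence of $f$ with another $f$ in one of its arguments has the constant value $b_n$. So $q$ is a meet of a parameter, some variables, and some factors $f(\mu,\nu)$, where $\mu$ and $\nu$ are meets of a parameter and variables. If no factor $f(\mu,\nu)$ occurs, then $y$ is the meet of $z$ with members of the chain $J_k$, and so $y\in J_k$.

Otherwise $y=b_m$ for some $m$, and we may assume that $m<n$. Then $z\ge b_k$. The parameter is at least $z$, and each variable occurring as a factor has value at least $b_k$. Consider a factor $f(\mu,\nu)$. Its value at $\vec x$ is not $b_n$, so one argument, say $\nu(\vec x)$, has an entry $3$. No member of $J_k$ has such an entry. Hence $\nu$ is a parameter $u$, and $u$ has at most one entry $2$.

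The other argument $\mu(\vec x)$ has an entry at least $2$, so any variables in $\mu$ take the value $a$. Thus $\mu(\vec x)$ is $v$ or $v\wedge a$, where $v=\mu(\top,\ldots,\top)$. The sequences $f(v\wedge a,u)$ and $f(v,u)$ can differ only where $u$ has entry $2$. As $f(v,u)\ge z\ge b_k$, the value of the factor is at least $b_{k+1}$. It follows that $y\ge b_{k+1}$, which proves \eqref{EqFour}.

Induction from $J_0$ therefore makes $n-1$ strict steps, and $n$ is arbitrary.
\end{proof}

\subsection{Completion of the universal rank theorem}\label{SubsecCompletion}

\begin{proof}[Proof of Theorem~\ref{ThmUniversal}]
By \eqref{EqGeneral}, applied to $V[c]$, no pair with a zero coordinate can occur other than $(0,0)$ and $(0,1)$. These are the universal pairs of the trivial variety and of the variety of sets.

The positive pairs are listed in Table~\ref{TabWitnesses}. Its first three rows follow from Corollary~\ref{CorProduct} and the theorems indicated. In the fourth row, each rank is infinite already in one of the factors. The pair $(1,2)$ is Example~\ref{ExOneTwo}, and the pair $(2,3)$ is that of actions of the cyclic group $C_4$ \cite[Theorems 4.7 and 4.10]{CGJMS}. These rows cover \eqref{EqUniversal}. All the varieties used are finitely generated, apart from those involving $\mathcal T_\infty$.
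\end{proof}

\begin{table}[ht]
\centering
\small
\caption{Witnesses for the universal rank theorem.}\label{TabWitnesses}
\begin{tabular}{@{}llll@{}}
\toprule
Pair & Range & Witness & Results\\
\midrule
$(i,d)$ & $1\le d\le i\le\infty$, $d<\infty$ & $\mathcal T_i\boxtimes\mathcal P_d$ & \ref{ThmChain}\\
$(i,d)$ & $3\le i<d<\infty$ & $\mathcal N_d\boxtimes\mathcal P_i$ & \ref{ThmComplex}\\
$(i,\infty)$ & $2\le i<\infty$ & $\mathcal K\boxtimes\mathcal P_i$ & \ref{ThmKleene}\\
$(\infty,\infty)$ & & $\mathcal L\boxtimes\mathcal K$ & \ref{ThmKleene}, \ref{ThmFour}\\
$(1,2)$ & & $\mathcal Z$ & \ref{ExOneTwo}\\
$(2,3)$ & & $C_4$-sets & \cite{CGJMS}\\
\bottomrule
\end{tabular}
\end{table}

\section{Finite generators for the general rank spectrum}

The witnesses given in \cite{CGJMS} for infinite ranks are not locally finite. The last two constructions allow them to be replaced.

\begin{theorem}\label{ThmFinite}
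The rank pairs of finitely generated varieties with a distinguished constant are exactly the pairs in \eqref{EqGeneral}.
\end{theorem}

\begin{proof}
By \cite[Theorem 3.1]{CGJMS}, no other pair occurs, and every positive finite pair occurs. Pointed sets with one and two elements generate varieties with pairs $(0,0)$ and $(0,1)$. For a positive integer $r$, Corollary~\ref{CorProduct} and Theorems~\ref{ThmKleene} and~\ref{ThmFour} give
\[
\rk(\mathcal K\boxtimes\mathcal P_r)=(r,\infty),\qquad
\rk(\mathcal L\boxtimes\mathcal P_r)=(\infty,r).
\]
Finally, $\rk(\mathcal L\boxtimes\mathcal K)=(\infty,\infty)$.
\end{proof}

\section{Universal inductive rank one}\label{SecOne}

We now exhibit a restriction which is absent at a named constant. An idempotent variety is a \emph{Taylor variety} if it contains no two-element algebra whose operations are all projections.

\begin{theorem}\label{ThmOne}
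Let $V$ be a congruence modular variety or an idempotent Taylor variety. If the universal inductive rank of $V$ is at most one, then so is its universal deductive rank.
\end{theorem}

Inductive rank one says that a path ending in $I$ can be replaced by an edge ending \emph{somewhere} in $I$. Say that $V$ has \emph{anchored induction} if the endpoint can be retained: for every algebra in $V$, every base point and every set $I$,
\[
xR_I^kz,\quad z\in I\quad\Longrightarrow\quad xR_Iz.
\]
We show that this property controls deduction, and then that it holds under the hypotheses of the theorem.

\subsection{Anchored induction}

The next proof applies induction inside the relation $R_I$, regarded as an algebra. A similar use of the order relation of a lattice appears in \cite[Theorem 5.7]{CGJMS}.

\begin{lemma}\label{LemAnchored}
A variety with anchored induction has universal deductive rank at most one.
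\end{lemma}

\begin{proof}
Fix $c\in A$ and a non-empty set $I\subseteq A$. Put $R=R_I$ and $U=\{x\mid xRc\}$, so that $I\subseteq U$. We first prove that $UR\subseteq U$. Changing one variable at a time, it suffices to consider $x=g(i)\in U$ and $y=g(c)$, where $i\in I$ and $g$ is a unary polynomial.

Work in the subalgebra $R$ of $A^2$, with base point $C=(i,c)$ and the set
\[
S=\{(c,c),(x,y),C\}.
\]
The polynomial $g$ acts on $R$ with diagonal parameters. It sends $(c,c)$ to $(y,y)$ and $C$ to $(x,y)$. This gives an $R_S$-path
\[
(y,y)\longrightarrow(x,y)\longrightarrow C.
\]
By anchored induction, $((y,y),C)\in R_S$. On the other hand,
\[
\{(X,Y)\in R\times R\mid X_1\mathrel{R}Y_2\}
\]
is a semicongruence of the algebra $R$. It contains $S\times\{C\}$, because $c,x,i\in U$. It therefore contains $((y,y),C)$, which means that $y\in U$.

Every set $J$ with $I\subseteq J\subseteq U$ has $R_J=R$. In particular, $\D_c^2(I)=IR^2\subseteq U$. If $x\in I$ and $xR^2z$, then $R_{I\cup\{z\}}=R$, and anchored induction for $I\cup\{z\}$ gives $xRz$. Hence $\D_c^2(I)=\D_c(I)$.
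\end{proof}

\subsection{Retaining the endpoint}

We need three known facts.
\begin{enumerate}
\item[(a)] A variety which is congruence $n$-permutable for some $n$, and has universal inductive rank at most one, is a Mal'tsev variety and has universal deductive rank at most one \cite[Corollary 5.5]{CGJMS}. By a theorem of Hagemann, a variety which is $n$-permutable for no $n$ has a member with a compatible partial order other than equality; see \cite[Subsection 5.2]{CGJMS}.
\item[(b)] A congruence modular variety has \emph{directed Gumm terms} \cite[Theorem 1.1]{KKMM}, that is, terms $s_1,\ldots,s_n,p$ satisfying
\begin{gather*}
s_1(x,x,y)=x,\qquad s_k(x,y,x)=x,\qquad s_k(x,y,y)=s_{k+1}(x,x,y)\quad(k<n),\\
s_n(x,y,y)=p(x,y,y),\qquad p(x,x,y)=y.
\end{gather*}
\item[(c)] An idempotent variety which is $n$-permutable for no $n$ is interpretable in distributive lattices \cite{VW14}. So it has a member on $\{0,1\}$ whose operations are monotone. By Post's classification \cite{Pos41}, if these are not all projections, then meet, join or majority is a term operation of this member.
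\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{ThmOne}]
By (a), we may assume that $V$ is $n$-permutable for no $n$. We shall prove that $V$ has anchored induction. Fix $c\in A\in V$ and a non-empty set $I\subseteq A$, and put $R=R_I$.

In each case we find an algebra $M\in V$ with a compatible partial order, an element $u\in M$, and a set $H$ of elements strictly above $u$, with the following property. If $E$ is the semicongruence of $A\times M$ generated by $(I\times H)\times\{(c,u)\}$, then
\begin{equation}\label{EqLift}
xRy\quad\Longrightarrow\quad\text{there is an $E$-path from $(x,u)$ to $(y,u)$.}
\end{equation}

This is enough. Indeed, let $xR^kz$ with $z\in I$. Use the base point $(c,u)$ and the set
\[
S=(I\times H)\cup\{(z,u)\}.
\]
By \eqref{EqLift}, there is an $R_S$-path from $(x,u)$ to $(z,u)$. By \eqref{EqPaths} and the rank assumption, there is an $R_S$-edge from $(x,u)$ to some member of $S$. The first coordinates of an $R_S$-edge are related by $R$, and the second coordinates by $\ge$, since this is true of the generators. The member of $S$ must therefore be $(z,u)$, and so $xRz$.

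\emph{The modular case.}
By (a), choose $M$ with elements $u<v$, and put $H=\{v\}$. Let $xRy$. Lift a polynomial witnessing this edge to $A\times M$, giving its parameters the second coordinate $u$. We obtain an $E$-edge from $(x,v')$ to $(y,u')$ for some $u'\le v'$ in $M$. Applying the polynomial $s_k((x,u),-,(y,u))$ to it gives an edge
\[
(s_k(x,x,y),u)\longrightarrow(s_k(x,y,y),u).
\]
Together these form a path from $(x,u)$ to $(p(x,y,y),u)$. Applying $p(-,(y,v'),(y,u))$ to the lifted edge gives
\[
(p(x,y,y),u)\longrightarrow(y,p(u',v',u)).
\]
Finally, $u=p(u',u',u)\le p(u',v',u)\le p(v',v',u)=u$. This proves \eqref{EqLift}.

\emph{The idempotent case.}
Take the two-element algebra from (c). After interchanging $0$ and $1$ if necessary, it has a ternary term operation $m$ with
\[
m(1,0,0)=m(0,1,0)=m(0,0,1)=0.
\]
Let $M$ be its cube, let $u=(0,0,0)$, and let $H$ consist of the three unit vectors $v_1,v_2,v_3$. Suppose that $xRy$. Lift a witnessing polynomial as before, using elements of $I\times\{v_r\}$ as inputs. By idempotence, this gives an $E$-edge from $(x,w_r)$ to $(y,u)$ with $w_r\in\{u,v_r\}$, for each $r=1,2,3$. Since $m(w_1,w_2,w_3)=u$, applying $m$ to these three edges gives an edge from $(x,u)$ to $(y,u)$.

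Thus \eqref{EqLift} holds in both cases, and Lemma~\ref{LemAnchored} completes the proof.
\end{proof}

Since $\mathcal K$ is congruence distributive, Theorems~\ref{ThmKleene} and~\ref{ThmOne} give
\[
\rk(\mathcal K)=(1,\infty),\qquad \urk(\mathcal K)=(2,\infty).
\]
Example~\ref{ExOneTwo} shows that Theorem~\ref{ThmOne} does not extend to all varieties. Whether universal inductive rank one always implies universal deductive rank at most two remains open, as does the second family in \eqref{EqOpen}.

\end{document}
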